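\documentclass[shortnote,twocolumn]{jpsj3}
\usepackage{bm,amssymb,amsmath}

\title{Convergent Finite-Basis Equations for the Surface-Code Threshold under Correlated Bit-Flip Errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abst{
Finite-basis duality estimates the surface-code threshold from periodic and twisted partition functions on a torus, with no guarantee of convergence. We prove that two modified equations converge to the exact threshold, for the Chubb--Flammia noise and for its matched-pair version, at every correlation strength $\eta\ge1$. On an $L\times L$ basis the constant $\log2$ is replaced by $\eta^{-2}(50L)^{-8}$, and the smallest root is then also a rigorous lower bound. On an $L\times L^{10}$ basis any constant between $0$ and $\log2$ may be used. The common limit is the maximum-likelihood threshold of the elongated toric code and of the planar code on an annulus. At every error rate below it, logical failures are exponentially suppressed, also on the square torus.
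}

\kword{surface code, correlated noise, threshold, finite-size criterion, Nishimori line}

\begin{document}
\maketitle

The critical point of a disordered spin model is seldom known exactly. Kramers--Wannier duality~\cite{KW}, applied to the replicated model, gives remarkably good approximations on the Nishimori line~\cite{NN}, and hence to the thresholds of topological codes~\cite{Dennis,English}. Clusters~\cite{Ohzeki09} and toroidal bases~\cite{OJ} were introduced to refine them. These refinements remain heuristic, and a convergence proof for cluster estimates was recently listed as an open problem~\cite{Aitchison}. Rigorous arguments, based on contour counting~\cite{Dennis,Kim} or on comparison with erasures~\cite{Hassani}, give bounds that stay well below the observed thresholds.

Chubb and Flammia mapped correlated bit flips to an Ising model with four-spin couplings, and found $p_c=0.1004(6)$ by Monte Carlo simulation at correlation strength $\eta=2$~\cite{CF}. Ohzeki applied the finite-basis equation to non-overlapping correlated pairs and obtained $0.10120$ and $0.10348$ from $2\times2$ and $4\times4$ bases~\cite{Ohzeki26}. Nothing certifies these values or their behavior for larger bases. In this note we modify that equation so that its roots provably tend to the threshold. To our knowledge the result is new even for independent errors.

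The proof adapts the switching argument for Ising ferromagnets~\cite{switch}, and the finite-size criteria associated with it~\cite{SL}, to two replicas with a common syndrome. We also borrow the pairing of bonds at a vertex~\cite{McQuillan}, fractional moments from localization theory~\cite{ASFH}, reflection positivity~\cite{FILS}, and elongated samples from percolation~\cite{Grimmett}.

We draw the code on the dual lattice. A qubit is a bond and a plaquette check is a site. An error $E$ is a set of bonds, added modulo two, with syndrome $\partial E$. Opposite edges of a plaquette become collinear bonds meeting at a site. Let $\mathcal P$ be the set of such pairs that are correlated. We assume that $\mathcal P$ is invariant under translations by two lattice spacings and, up to a translation, under exchange of the axes. Taking all pairs gives the noise of Ref.~\cite{CF}. Taking every second pair on each line gives a matching, as in Ref.~\cite{Ohzeki26}. These are different noise laws, each with its own threshold.

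For $0<p\le1/2$ and $\eta\ge1$, put $p_-=p/(1-p+\eta p)$, $p_+=\eta p_-$ and $\lambda=p_+-p_-$. The error law is
\begin{equation}
\mu(E)\propto\prod_b\pi(E_b)\prod_{(b,b')\in\mathcal P}\kappa(E_b,E_{b'}),
\label{eq:mu}
\end{equation}
where $\pi(1)=p$, $\pi(0)=1-p$, and
\[
\kappa(a,a')=1+\lambda\phi_a\phi_{a'},\qquad
\phi_1=-\frac1{\phi_0}=\sqrt{\frac{1-p}{p}} .
\]
Thus $\pi(a)\pi(a')\kappa(a,a')$ is the pair probability $P_{aa'}$ of Ref.~\cite{Ohzeki26}. The values $\kappa(0,1)$, $\kappa(0,0)$, $\kappa(1,1)$ are in the ratio $1:1+(\eta-1)p/(1-p):\eta$, so any two differ by a factor of at most $\eta$. We write $[\cdots]$ for the average over $\mu$.

Distinct lattice lines are independent, and on the plane each is a Markov chain. Note that $\sum_a\pi(a)\phi_a=0$ and $\sum_a\pi(a)\phi_a^2=1$. Summing out a gap of at least $k$ sites between two bonds of a line therefore leaves one factor $1+\Lambda\phi_a\phi_{a'}$ with $0\le\Lambda\le\lambda^k$. Since $\lambda\phi_1^2\le\eta-1$ and $\lambda\le(\eta-1)/(\eta+1)$,
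\begin{equation}
|\Lambda\phi_a\phi_{a'}|\le\delta_k:=(\eta-1)\left(\frac{\eta-1}{\eta+1}\right)^{k-1}.
\label{eq:gap}
\end{equation}
The joint law of several intervals of a line is the product of their laws on the plane, times one such factor for each gap. A closed line of at least $k$ sites also has a normalization between $1$ and $1+\delta_k$.

We consider two codes. The first is the toric code with even sides $L\le M$, the vertical circumference being $L$. Its maximum-likelihood failure probability is $P_{L,M}$. The second is the planar code on an annulus~\cite{BK}, whose checks are the sites $t$ with $r\le|t|\le2r$. Here $r\ge2$, and distances are in the maximum norm. Its logical bit is the parity of $\partial E$ in the hole $|t|<r$, and its failure probability is $\varepsilon_r$.

For a matching, a single pair already gives rigorous comparisons. Let $x,x'=\pm1$ be its error signs, let $p<1/2$, and set
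\[
u=[x]=1-2p,\qquad v=[xx']=1-\frac{4p(1-p)}{1-p+\eta p}.
\]
Then $v\ge u^2$. The noise is a sum of independent single flips with mean sign $\sqrt v$ and double flips with mean sign $u/\sqrt v$. Both means are nonincreasing for $p\le1/(1+\sqrt\eta)$. A decoder can add independent noise by itself, so failure probabilities are nondecreasing in this range. They are also at least those for independent flips of rate $(1-\sqrt v)/2$.

For the opposite direction, let $Q$ be independent noise of rate $p'<1/2$, and put $s=(1-2p')^{-2}$. We claim that $\varepsilon_r$ is at most four times its value $\varepsilon_r^Q$ under $Q$ whenever $sv\ge1$ and
\begin{equation}
\left(s+1-\frac{1+v}{u^2}\right)(sv+1)\ge2(sv-1).
\label{eq:pair}
\end{equation}
This is a variance form of the less-noisy comparison of channels~\cite{MP}. For a law $\nu$ and characters $\chi,\chi'$, define the Gram matrix $G_\nu(\chi,\chi')=\nu(\chi\chi')/\{\nu(\chi)\nu(\chi')\}$, where $\nu(\cdot)$ is the mean. For one pair, the trivial character gives a zero row of $G_Q-G_\mu$. On $x,x',xx'$ this matrix is
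\[
\begin{pmatrix}
s-u^{-2}&1-vu^{-2}&s-v^{-1}\\
1-vu^{-2}&s-u^{-2}&s-v^{-1}\\
s-v^{-1}&s-v^{-1}&s^2-v^{-2}
\end{pmatrix}.
\]
Its part symmetric in $x,x'$ is positive semidefinite by Eq.~\eqref{eq:pair}, and then so is its antisymmetric part, because $v\ge u^2$. The order $G_\mu\le G_Q$ passes to tensor products.

Let $g(E)=\pm1$ record success or failure of the optimal decoder for $Q$. Multiply the coefficient of each $\chi$ in $g$ by $Q(\chi)/\mu(\chi)$, obtaining $\tilde g$. Like $g$, it is the logical sign times a function of the syndrome, and the sign of that function is a decoder. We have $[\tilde g]=1-2\varepsilon^Q_r$ and $[\tilde g^2]\le Q(g^2)=1$. This decoder thus fails with probability at most $[(\tilde g-1)^2]\le4\varepsilon^Q_r$, as claimed.

To reach the threshold itself we turn to finite bases and general $\mathcal P$. On the $L\times M$ torus define
\begin{equation}
H_{L,M}(p)=\Bigl[\log\sum_{\alpha,\beta=\pm}Z_{\alpha\beta}\Bigr]-[\log Z_{++}],
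\end{equation}
where $Z_{\alpha\beta}$ are the periodic and antiperiodic partition functions. They are proportional to the probabilities of the four logical classes~\cite{CF}. Hence $H_{L,M}$ is the entropy of the class given the syndrome, the quantity underlying coherent-information estimates~\cite{Colmenarez}. The equation of Ref.~\cite{Ohzeki26} reads $H_{L,L}=\log2$. We put
\[
h_L=\eta^{-2}(50L)^{-8},
\]
and call $\ell$, or $L=4\ell$, admissible if $24\ell\delta_\ell\le1$. All large $\ell$ are admissible. For $\eta=2$ the condition is $L\ge24$.

\medskip\noindent\textbf{Theorem.} \emph{At each $p$ exactly one of the following holds.}

(I) \emph{$H_{L_0,L_0}<h_{L_0}$ for some admissible $L_0$. For any such $L_0$, and all $L,M,r$,}
\begin{align}
P_{L,M}&\le LM\,2^{-\lfloor L/(3L_0)\rfloor},\nonumber\\
\varepsilon_r&\le12r\,2^{-\lfloor r/(3L_0)\rfloor}.
\label{eq:I}
\end{align}

(II) \emph{$H_{L,L}\ge h_L$ for every admissible $L$. Then $\varepsilon_r$ does not tend to zero. For large admissible $L$ and all multiples $M$ of $L$,}
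\begin{equation}
H_{L,M}\ge\bigl(1-e^{-cM/L^9}\bigr)\log2,
\label{eq:II}
\end{equation}
\emph{where $c>0$ depends only on $\eta$.}

\emph{There is a smallest rate $p_c>0$ at which \textup{(II)} holds. For admissible $L$, the smallest root $p_L$ of}
\begin{equation}
H_{L,L}(p)=h_L
\label{eq:square}
\end{equation}
\emph{satisfies $p_L\le p_c$ and $p_L\to p_c$ as $L\to\infty$. For any fixed $0<h<\log2$, the smallest root of}
\begin{equation}
H_{L,L^{10}}(p)=h
\label{eq:long}
\end{equation}
\emph{also tends to $p_c$.}
\medskip

Thus $p_c$ is the threshold in the ordinary sense, both for the annulus and for the $L\times L^{10}$ torus. It is the first rate at which the failure probability does not vanish with the size.

The proof rests on one local quantity. Fix an admissible $\ell$ and write $\delta=\delta_\ell$. Let $R$ be an open lattice rectangle with sides $3\ell$ and $2\ell$. Choose a site $z$ on one long side and a site $z'$ on the other, neither being a corner. The \emph{block} $B$ consists of the bonds with both ends in $R$, together with the two bonds joining $z$ and $z'$ to $R$. Let $w_B(E)$ be the product of the factors $\pi$ on $B$ and the factors $\kappa$ centered at sites of $R$. Define
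\begin{equation}
\rho_B(E)=\frac{\sum_{C\subset B,\ \partial C=\{z,z'\}}w_B(E+C)}
{\sum_{C\subset B,\ \partial C=\emptyset}w_B(E+C)} .
\label{eq:rho}
\end{equation}
This disorder correlator depends only on bonds with an end in $R$. With the average taken on the plane, put
\[
F_\ell=\max_B\bigl[\sqrt{\rho_B}\bigr],\qquad
\theta_\ell=12960\,\ell^2F_\ell .
\]

We first bound the probability that a domain wall crosses several blocks. Draw $E$ from $\mu$, and draw $E'$ independently from the posterior law given the measured syndrome of $E$. Both replicas have law $\mu$, and $E+E'$ has even degree at every measured site. At degree two we join the two bonds, and at degree four we join the collinear ones. This splits $E+E'$ into \emph{strands}. We say that $B$ is crossed if a strand has a segment $\gamma\subset B$ running from $z$ to $z'$. Such a segment is unique, since its first bond is prescribed.

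Exchanging the replicas on $\gamma$ preserves their joint weight:
\begin{equation}
w_B(E+\gamma)\,w_B(E'+\gamma)=w_B(E)\,w_B(E').
\label{eq:swap}
\end{equation}
This is clear for the factors $\pi$, and for a collinear pair with both or neither of its bonds in $\gamma$. Suppose that only $b$, of a pair $(b,b')$ centered in $R$, lies in $\gamma$. Collinear bonds of $E+E'$ are always joined, so $b'\notin E+E'$. Then $E_{b'}=E'_{b'}$, and the two factors $\kappa$ are merely interchanged. The joining rule is what accommodates the four-spin coupling.

Now take blocks $B_1,\dots,B_n$ whose rectangles contain only measured sites and are at mutual distances at least $\ell$. Condition on the syndrome, and on both replicas at all bonds that do not have both ends in one of the rectangles. The blocks and the replicas become independent. In each block, a replica ranges over the terms of the denominator of Eq.~\eqref{eq:rho}, with those weights.

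The map $(E,E')\mapsto(E+\gamma,E'+\gamma)$ on crossing pairs is injective, because it preserves $E+E'$. Its image consists of pairs of terms of the two numerators. By Eq.~\eqref{eq:swap}, the conditional probability that $B$ is crossed is at most
\[
\min\{1,\rho_B(E)\rho_B(E')\}\le\{\rho_B(E)\rho_B(E')\}^{1/4}.
\]
Multiplying over blocks and applying the Cauchy--Schwarz inequality to the two replicas gives
\begin{align}
\Pr(\text{all $B_j$ crossed})&\le\Bigl[\prod_j\sqrt{\rho_{B_j}}\Bigr]\nonumber\\
&\le\left(\tfrac54F_\ell\right)^n .
\label{eq:cross}
\end{align}
The last step uses Eq.~\eqref{eq:gap}: each rectangle meets fewer than $5\ell$ lines, and $(1+\delta)^{5\ell}<5/4$.

We next count the ways in which a long strand can cross blocks. Let all sites within distance $D$ of a site $o$ be measured. On the torus we require $2D\le L$ and lift strands to the plane. We show that
\begin{equation}
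\Pr(\text{a strand joins $o$ to distance $D$})\le\theta_\ell^{\,n},
\label{eq:peierls}
\end{equation}
where $n=\lfloor D/(6\ell)\rfloor$. We may assume $n\ge1$.

Take $o$ as the origin and label the cells $\ell k+[0,\ell)^2$ by $k\in\mathbb Z^2$. Follow the strand until it first reaches distance $D$, where its label has norm at least $6n$. Put $k_1=0$. For $i<n$, let $k_{i+1}$ be the label at the last time that the label is within distance $6$ of $k_i$. Consecutive $k_i$ are at distance exactly $6$, which leaves $48$ choices per step, and all are at mutual distances at least $6$. The squares $S_i=\ell k_i+[-2\ell,3\ell]^2$ are therefore at mutual distances at least $\ell$. They lie within distance $D-3\ell$ of $o$, so they remain separated on the torus.

The strand runs inside $S_i$ from the cell $k_i$ to its first contact with the boundary of $S_i$. This piece touches two parallel lines of the cell grid that are $2\ell$ apart. Take a shortest segment of it with this property, say for two horizontal lines. Its ends lie on those lines, and its other sites lie strictly between them. Its first bond is vertical, and deleting this bond does not change its horizontal range. By minimality, that range contains at most two vertical grid lines.

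The segment thus crosses a block whose rectangle is aligned with the grid and contained in $S_i$. There are $24$ such rectangles and fewer than $9\ell^2$ choices of $z,z'$ for each. A union bound and Eq.~\eqref{eq:cross} prove Eq.~\eqref{eq:peierls}, since $48\cdot24\cdot9\cdot\frac54=12960$.

The optimal decoder is at least as good as one that returns the class of $E'$. On the torus, different classes force a noncontractible strand, and we apply Eq.~\eqref{eq:peierls} with $D=L/2$. On the annulus they force a strand from the hole to the exterior. It visits one of at most $12r$ sites with $|o|=\lfloor3r/2\rfloor$, and we take $D=\lfloor r/2\rfloor$. Hence
\begin{equation}
P_{L,M}\le LM\,\theta_\ell^{\lfloor L/(12\ell)\rfloor},\qquad
\varepsilon_r\le12r\,\theta_\ell^{\lfloor r/(12\ell)\rfloor}.
\label{eq:upper}
\end{equation}

We now show that the toroidal basis controls $F_\ell$. We use an elementary identity. Suppose that some revealed data leave two classes of errors, with posterior probabilities $(1\pm m)/2$. Let $\varrho$ be the posterior odds of the false class against the true one. Averaging over which class is true gives
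\begin{equation}
[\sqrt\varrho]=\bigl[\sqrt{1-m^2}\bigr].
\label{eq:odds}
\end{equation}
The conditional entropy of the class is at least $[1-m^2]\log2$.

Let $B$ attain $F_\ell$. By the symmetry of $\mathcal P$ we may take its long sides horizontal. Place it on the infinite cylinder of circumference $L=4\ell$. The two rows containing $z$ and $z'$ are fixed by a reflection, which preserves $\mathcal P$ because $\mathcal P$ has period two. The mirror image $\bar B$ meets $B$ only at $z$ and $z'$, so $B\cup\bar B$ is a ring around the cylinder.

Reveal the syndrome and all errors off the ring. The compatible errors are $E+C+\bar C$, with $C\subset B$ and $\bar C\subset\bar B$. Either both $C$ and $\bar C$ are closed, or both have boundary $\{z,z'\}$. These cases are two logical classes. Their weights factorize over $B$ and $\bar B$, apart from the factors $\kappa$ at $z$ and $z'$. Therefore $\varrho\ge\eta^{-2}\rho_B\rho_{\bar B}$.

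Let $\omega$ be the errors on the bonds with an end in $R$, and let $\nu$ be their law on the plane. Let $\bar\omega$ be the errors on the mirror bonds. Their joint law on the cylinder is
\[
\mathcal N^{-1}\nu(\omega)\nu(\bar\omega)\prod_t\bigl(1+\lambda_t\phi_{\omega_t}\phi_{\bar\omega_t}\bigr).
\]
Here $t$ runs over the noncorner sites of the long sides, and $\omega_t$ is the error on the bond joining $t$ to $R$. Also $\lambda_t\in\{0,\lambda\}$ and $\mathcal N\le(1+\delta)^{3\ell}$. Expanding the product writes $\mathcal N[\sqrt{\rho_B\rho_{\bar B}}]$ as a sum of squares with nonnegative coefficients. Its first term is $F_\ell^2$. With Eq.~\eqref{eq:odds} and Jensen's inequality, we obtain
\begin{equation}
A:=[1-m^2]_{\rm cyl}\ge\eta^{-2}(1+\delta)^{-6\ell}F_\ell^4 .
\label{eq:ring}
\end{equation}

The bias $m$ is the same local function of $E$ on the $L\times L$ torus. Closing the fewer than $4\ell$ relevant rows multiplies the density by at least $\{(1-\delta)/(1+\delta)\}^{4\ell}$. Revealing data can only lower the entropy, so
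\begin{equation}
H_{L,L}\ge(1-14\ell\delta)\,\frac{F_\ell^4}{\eta^2}\log2\ge\frac{F_\ell^4}{4\eta^2}.
\label{eq:lower}
\end{equation}

On the $L\times M$ torus, place $n=M/L$ translates of the ring at spacing $L$. Reveal the syndrome and all errors off the rings. The rings are conditionally independent, and the logical class is determined by the sum of their bits. Its bias is thus $\prod_jm_j$. By Eq.~\eqref{eq:gap},
\[
\Bigl[\prod_jm_j^2\Bigr]\le\{(1+\delta)^{4\ell}(1-A)\}^n,
\]
and consequently
\begin{equation}
H_{L,M}\ge\bigl(1-e^{-(A-4\ell\delta)M/L}\bigr)\log2 .
\label{eq:many}
\end{equation}

The annulus also controls $F_\ell$. Suppose that $\varepsilon_r\to0$. For a block $B$ in the plane, reveal the errors off $B$ and the syndrome everywhere except at $z$ and $z'$. Two classes remain, distinguished by the syndrome bit at $z$, and $\varrho\ge\eta^{-2}\rho_B$. Equation~\eqref{eq:odds} gives $[\sqrt{\rho_B}]\le2\eta\sqrt{e_B}$, where $e_B$ is the least probability of guessing that bit wrongly.

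Center an annulus with $2\le r<\ell$ at a site with even coordinates nearest to $z$. Its decoder supplies a guess, because $z'$ lies outside it and $z$ carries the only unknown syndrome bit in its hole. Given $0<\epsilon<1/8$, use all radii $r_j=4^jr_0<\ell$, with $r_0$ so large that $\varepsilon_r\le\epsilon$ for $r\ge r_0$.

The failure of decoder $j$ depends only on bonds touching its annulus. Compare the joint law of these bonds and of all bonds within radius $2r_{j-1}+1$ with the product of the two marginals. By Eq.~\eqref{eq:gap}, each of the $O(r_j)$ lines meeting both sets contributes a density ratio of at most $(1+\delta')^2/(1-\delta')$, where $\delta'=\delta_{r_{j-1}}$. The total ratio is below $2$ if $r_0$ is large. Any $k$ specified decoders therefore fail together with probability at most $(2\epsilon)^k$.

A majority vote among $n$ annuli gives $e_B\le2^n(2\epsilon)^{n/2}$. Since $n=\log_4\ell+O(1)$ and $\epsilon$ is arbitrary, $F_\ell$ decays faster than any power of $\ell$. Thus
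\begin{equation}
\varepsilon_r\to0\quad\Longrightarrow\quad\theta_\ell\to0 .
\label{eq:annulus}
\end{equation}

We can now prove the theorem. In case (I), Eq.~\eqref{eq:lower} with $\ell=L_0/4$ gives $F_\ell<\sqrt2\,(200\ell)^{-2}$. Hence $\theta_\ell<1/2$, and Eq.~\eqref{eq:upper} becomes Eq.~\eqref{eq:I}. Conversely, suppose that $\theta_\ell\le1/2$ for one admissible $\ell$. Then $P_{L,L}$ decays exponentially, and so does $H_{L,L}$ by Fano's inequality, which implies (I).

In case (II) we therefore have $\theta_\ell>1/2$ for every admissible $\ell$. Equation~\eqref{eq:annulus} excludes $\varepsilon_r\to0$. Equation~\eqref{eq:ring} gives $A\ge2cL^{-8}$ with $c=c(\eta)>0$. As $\ell\delta_\ell$ is exponentially small, Eq.~\eqref{eq:many} yields Eq.~\eqref{eq:II}.

Each $H_{L,M}$ is continuous in $p$ and vanishes as $p\to0$. It equals $\log4$ at $p=1/2$, where flipping a whole lattice line preserves $\mu$. The roots therefore exist. Moreover, (II) holds on a nonempty closed set bounded away from zero, whose minimum is $p_c$. Applying (II) at $p_c$ shows that $p_L\le p_c$, and that the smallest root of Eq.~\eqref{eq:long} is at most $p_c$ for large $L$.

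Finally, fix $p_0<p_c$. The open sets $\{p:H_{L_0,L_0}<h_{L_0}\}$ cover $(0,p_0]$, and each contains an interval starting at zero. By compactness finitely many suffice, so Eq.~\eqref{eq:I} holds uniformly on $(0,p_0]$ with the largest of their $L_0$. For large $L$, Fano's inequality then gives $H_{L,L}<h_L$ and $H_{L,L^{10}}<h$ on this whole interval. Both smallest roots eventually exceed $p_0$, which completes the proof.

For a matching, the monotonicity found above makes the transition sharp on $p\le1/(1+\sqrt\eta)$. Below $p_c$ the $L\times L^{10}$ torus keeps both logical bits, and from $p_c$ onward it loses at least one full bit asymptotically. The single-pair comparisons also bracket $p_c$ in terms of its value at $\eta=1$. If we adopt the numerical value $0.1092$ for the latter~\cite{CF,Aitchison}, then for $\eta=2$
\begin{equation}
0.083\le p_c\le0.126 .
\label{eq:window}
\end{equation}
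Indeed, with $s\simeq1.637$ and $p=0.083$, the two sides of Eq.~\eqref{eq:pair} are $0.361$ and $0.354$. At $p=0.126$ we have $v<1/s$. This numerical input enters only Eq.~\eqref{eq:window}, not the theorem. Table~\ref{tab} compares the methods.

\begin{table}[t]
\centering
\caption{Finite-basis equations and their status. The first two rows are the $\eta=2$ values of Ref.~\cite{Ohzeki26}. The last two hold for every $\eta\ge1$.}
\label{tab}
\begin{tabular}{lll}
\hline
basis & right-hand side & smallest root\\
\hline
$2\times2$ & $\log2$ & $0.10120$ (estimate)\\
$4\times4$ & $\log2$ & $0.10348$ (estimate)\\
$L\times L$ & $\eta^{-2}(50L)^{-8}$ & $\le p_c$, tends to $p_c$\\
$L\times L^{10}$ & any $h\in(0,\log2)$ & tends to $p_c$\\
\hline
\end{tabular}
\end{table}

The finite-basis method thus becomes asymptotically exact, four-spin couplings included, once its right-hand side or its aspect ratio is adjusted. A single inequality on one basis certifies exponential error suppression at all sizes, and such a certificate exists at every $p<p_c$. We have not obtained a rate of convergence, and our constants are too crude for small bases to improve on Monte Carlo precision. For the unmodified equation $H_{L,L}=\log2$, the theorem shows only that the lower limit of its roots is at least $p_c$. Likewise, we have not excluded that square tori remain decodable at some rates of type (II), although $H_{L,L}$ could then decay no faster than $L^{-8}$.

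\end{document}
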